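\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\st}{\,:\,}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Integral Ratios of Hook Products of Arbitrary Height}\\[.2in]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H_r(\lambda)$ be the product of the numbers $h/r$, taken over the
hook lengths $h$ of the partition $\lambda$ that are divisible by $r$.
Dehaye asked which of the ratios
  $$ \prod_r H_r(\lambda)^{a_r}, \qquad \sum_r \frac{a_r}{r}=0, $$
are integers for every $\lambda$, and he found the answer when the
height $-\sum a_r$ is 1. We treat all heights. For each $D$ there is a
finite, computable list of ratios such that the integral ratios of
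height $D$ are exactly the products, of total height $D$, of dilations
of members of the list. The corresponding statement for ratios of
factorials is false. We determine the list for $D=2$. We also show
that a ratio is integral if and only if a certain distance on a cyclic
group is hypermetric, a condition that can be checked in finitely many
steps.
\end{abstract}

\section{Introduction.} \label{sec1}
Our notation for partitions is that of \cite[Ch.~7]{ec2}. For cores,
quotients, and the abacus see \cite[\S2.7]{jk}. Write $h_u$ for the
hook length of a square $u$ of $\lambda$, and for $r\geq 1$ put
  $$ H_r(\lambda)=\prod_{u\in\lambda,\ r\mid h_u}\frac{h_u}{r}. $$
By a \emph{vector} we mean a finitely supported integer sequence
$a=(a_1,a_2,\dots)$ that is \emph{balanced}, i.e., $\sum a_r/r=0$. Its
\emph{height} is $D=-\sum a_r$, and its \emph{length} is
$L=\sum|a_r|$. Call $a$ \emph{integral} if the \emph{hook ratio}
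  $$ R_a(\lambda)=\prod_r H_r(\lambda)^{a_r} $$
is an integer for all partitions $\lambda$.

When $\lambda$ is a single row of length $n$ we have
$H_r(\lambda)=\lfloor n/r\rfloor!$, so hook ratios extend factorial
ratios such as Chebyshev's
  $$ \frac{n!\,\lfloor n/30\rfloor!}
     {\lfloor n/2\rfloor!\,\lfloor n/3\rfloor!\,\lfloor n/5\rfloor!}. $$
Bober \cite{bober} showed that the integral factorial ratios of height
1 make up three infinite families and 52 sporadic examples. Larger
heights are studied in \cite{bb}\cite{so1}\cite{so2}. The problem of
finding all integral hook ratios is due to Dehaye
\cite[Question~3]{dehaye}. He reduced it to an infinite system of
linear inequalities (Lemma~\ref{lemma:landau} below), and he used
Kneser's addition theorem to show that the only solutions of height 1
are the ratios $H_n/H_{2n}^2$. He left the other heights open, and we
know of no later work on them.

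There are two easy ways to produce new integral vectors. One is
addition. The other is \emph{dilation} by $n$, which replaces each
$H_r$ with $H_{nr}$. Call a nonzero integral vector \emph{irreducible}
if it is not a sum of two nonzero integral vectors, and call a vector
\emph{primitive} if its support has greatest common divisor 1. Our
main result (Theorem~\ref{thm:main}) is that each height has only
finitely many primitive irreducible vectors, that they can be
computed, and that all integral vectors arise from them by dilation
and addition. Thus the phenomenon behind Bober's infinite families
does not occur for hook ratios of any height. The general algorithm is
far too slow to run. For heights 1 and 2 a separate argument
(Theorem~\ref{thm:two}) gives the complete list
  $$ \frac{H_1}{H_2^2},\qquad \frac{H_1}{H_3^3},\qquad
     \frac{H_1}{H_2H_3H_6}. $$
Along the way we obtain a finite test for integrality
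(Theorem~\ref{thm:crit}) and the bound $L=O(D\log^2 2D)$
(Theorem~\ref{thm:length}). The bounds on $L$ that follow from the
work on factorial ratios \cite{bb}\cite{so1} grow slightly faster than
$D^2$.

\section{A quadratic form.} \label{sec2}
Let $w_r(\lambda)$ be the number of hook lengths of $\lambda$ divisible
by $r$, and set $W_a(\lambda)=\sum a_rw_r(\lambda)$. If
$(\lambda^0,\dots,\lambda^{n-1})$ is the $n$-quotient of $\lambda$, then
  \begin{equation} w_{nr}(\lambda)=\sum_i w_r(\lambda^i).
  \label{eq:quot} \end{equation}
Every $n$-tuple of partitions occurs as an $n$-quotient. The next
lemma is \cite[Thm.~2]{dehaye}.

\begin{lemma} \label{lemma:landau}
A vector $a$ is integral if and only if $W_a(\mu)\geq 0$ for all
partitions $\mu$.
\end{lemma}

\begin{proof}
The exponent of a prime $p$ in $R_a(\lambda)$ is
$\sum_{j\geq 1}\sum_r a_rw_{p^jr}(\lambda)$. By \eqref{eq:quot} it is a
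sum of values of $W_a$. If $p>|\mu|$ and $\lambda$ has $p$-quotient
$(\mu,\emptyset,\dots,\emptyset)$, then it equals $W_a(\mu)$.
\end{proof}

It follows from \eqref{eq:quot} that a vector and its dilations are
either all integral or all nonintegral. Since $rw_r\leq w_1$, the ratio
$H_1/(H_{r_1}\cdots H_{r_k})$ is integral whenever $\sum 1/r_i=1$. We
call these examples of Dehaye, and their dilations, \emph{Egyptian}.

To a partition $\lambda$ we attach the Laurent polynomial
  $$ x_\lambda(z)=\sum_{i\geq 1}\left(z^{\lambda_i-i}-z^{-i}\right). $$
A Laurent polynomial $x$ has this form if and only if $x(1)=0$ and the
coefficient of $z^t$ lies in $\{0,1\}$ for $t\geq 0$ and in $\{0,-1\}$
for $t<0$. The largest hook length of $\lambda$ is the difference
between the extreme exponents of $x_\lambda$.

The following identity is known; it is a specialization of the formula
for tangent weights on the Hilbert scheme \cite[Ch.~5]{nak}. We derive
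it by the device of Stanley \cite[\S4]{stanley}, that an \emph{even}
function of the hook lengths can be summed symmetrically in the numbers
$\lambda_i+n-i$.

\begin{lemma} \label{lemma:hooks}
Let $\lambda$ have at most $n$ parts, and let $|z|=1$, $z\neq 1$. If $x$
is either $x_\lambda$ or $P=\sum_{i=1}^n z^{\lambda_i+n-i}$, then
  $$ \sum_{u\in\lambda}\left(z^{h_u}+z^{-h_u}\right)
    =\frac{1}{|1-z|^2}-\left|x(z)-\frac{1}{1-z}\right|^2. $$
\end{lemma}

\begin{proof}
Put $l_i=\lambda_i+n-i$. By \cite[Lemma~7.21.1]{ec2},
  $$ \sum_u z^{h_u}+\sum_{i<j}z^{l_i-l_j}
     =\sum_i\left(z+z^2+\cdots+z^{l_i}\right)=\frac{P-n}{1-\bar z}. $$
Add the complex conjugate. The differences $l_i-l_j$ contribute
$|P|^2-n$, and $(1-z)^{-1}+(1-\bar z)^{-1}=1$. This gives the formula
for $P$. Finally, $x_\lambda-(1-z)^{-1}=z^{-n}(P-(1-z)^{-1})$.
\end{proof}

Let $a\neq 0$ be a vector, and let $M$ be the least common multiple of
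its support. Define
  $$ \beta_d=-\sum_{r\st d\mid r}\frac{a_r}{r}, $$
and write $\beta(\zeta)=\beta_d$ when $\zeta$ is a root of unity of
order $d$. Then $\beta_1=0$, $M\beta_d\in\zz$, $\beta_d=0$ unless
$d\mid M$, and $\sum_\zeta\beta(\zeta)=D$. For $x\in\zz[z,z^{-1}]$ put
  $$ Q_a(x)=\sum_{\zeta\neq 1}\beta(\zeta)\left(
     \left|x(\zeta)-\frac{1}{1-\zeta}\right|^2
     -\frac{1}{|1-\zeta|^2}\right). $$
This expression is linear in $a$, and it depends only on $x$ modulo
$z^M-1$. Since $w_r(\lambda)=\frac 1r\sum_{\zeta^r=1}\sum_u\zeta^{h_u}$,
Lemma~\ref{lemma:hooks} gives
  \begin{equation} 2W_a(\lambda)=Q_a(x_\lambda)=Q_a(P).
  \label{eq:wq} \end{equation}
(Compare the quadratic form for the size of a core in \cite{gks}.)
Writing $t_r\in\{0,\dots,r-1\}$ for the residue of $t$ modulo $r$, we
also set
  $$ \delta(t)=-\sum_r \frac{a_r}{r}\,t_r(r-t_r). $$
We denote by $c_d(t)$ the sum of $\zeta^t$ over the roots of unity of
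order $d$, and by $\phi$ Euler's function.

\begin{theorem} \label{thm:crit}
For a vector $a\neq 0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $a$ is integral.
\item[(b)] $Q_a(x)\geq 0$ for all $x\in\zz[z,z^{-1}]$.
\item[(c)] $\sum_{i<j}b_ib_j\,\delta(j-i)\leq 0$ for all integers
$b_0,\dots,b_{M-1}$ with sum $1$.
\item[(d)] All $\beta_d$ are nonnegative, and $Q_a(x)\geq 0$ for the
finitely many integer polynomials $x=\sum_{t=0}^{M-1}x_tz^t$ with
$\sum x_t^2\leq M^2(M+D)/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:wq} and Lemma~\ref{lemma:landau}, (b) implies (a).
Conversely, given $x$, reduce it modulo $z^M-1$ and add a multiple of
$1+z+\cdots+z^{M-1}$ to make its coefficients $x_t$ nonnegative. This
does not change $Q_a(x)$. Choose a finite subset of $\nn$ with $x_t$
elements congruent to $t$ modulo $M$. It has the form
$\{\lambda_i+n-i\st 1\leq i\leq n\}$, so $Q_a(x)=2W_a(\lambda)$. Hence
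(a) implies (b).

Modulo $z^M-1$, the polynomial $b(z)=1-(1-z)x$ runs through all integer
polynomials $\sum b_iz^i$ with $b(1)=1$. We have
$|b(\zeta)|^2-1=-\sum_{i<j}b_ib_j|1-\zeta^{j-i}|^2$, while Parseval's
identity for $1+z+\cdots+z^{t_r-1}$ gives
  $$ \sum_{\zeta^r=1,\ \zeta\neq 1}\frac{|1-\zeta^t|^2}{|1-\zeta|^2}
     =t_r(r-t_r). $$
Therefore $Q_a(x)=-\sum_{i<j}b_ib_j\delta(j-i)$, so (b) and (c) are
equivalent.

Let $d>1$ divide $M$. The polynomial $x=\sum_{t=0}^{M-1}c_d(t)z^t$
equals $M$ at the roots of order $d$ and vanishes at the other $M$th
roots of unity. Thus $Q_a(x)=\phi(d)\beta_d(M^2-M)$, and (b) implies
(d).

Finally suppose that all $\beta_d\geq 0$ and that $Q_a(x)<0$. Then
$D\geq 1$. Regard $x$ as an element of $\rr[z]/(z^M-1)$, with the
Euclidean norm $|\cdot|$ on coefficients. Let $\pi$ be the orthogonal
projection onto the frequencies $\zeta$ with $\beta(\zeta)>0$. For these
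$\zeta$ we have $\beta(\zeta)\geq 1/M$ and $|1-\zeta|\geq 4/M$, so
  $$ \frac 1M\sum_{\beta(\zeta)>0}
     \left|x(\zeta)-\frac{1}{1-\zeta}\right|^2<\frac{DM^2}{16}. $$
By Parseval's identity $|\pi x|\leq M(\sqrt D+1)/4\leq M\sqrt D/2$. The
matrix of $M(1-\pi)$ has integer entries, namely sums of numbers
$c_d(t)$. Let $y$ be an integer point nearest to $x/M$, and put
$x'=x-M(1-\pi)y$. Then $\pi x'=\pi x$, so $Q_a(x')<0$. Moreover
$|(1-\pi)x'|\leq|x-My|\leq M^{3/2}/2$. Hence $x'$ violates (d).
\end{proof}

In particular, a nonzero integral vector has height
$\sum\phi(d)\beta_d\geq 1$. Chebyshev's ratio fails as a hook ratio
because $\beta_{30}=-1/30$.

\medskip
\textsc{Note.} Condition (c) says that the distance $\delta(j-i)$ on
$\zz/M\zz$ is \emph{hypermetric} \cite{dl}. The standard examples are
the cuts. The cut of a set $S$ puts distance 1 between $S$ and its
complement and distance 0 elsewhere, and the sum in (c) is then
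$k(1-k)\leq 0$, where $k=\sum_{i\in S}b_i$. Now consider
  \begin{equation} \frac{H_1^5H_4^2H_6^6}{H_2^9H_3^2H_{12}^{16}}.
  \label{eq:exotic} \end{equation}
Here $M=12$, and $\delta(1),\dots,\delta(6)$ are $14,18,30,36,46,46$.
The cuts of the twelve translates of $\{0,2,4\}$ add up to
$6,2,6,4,6,6$, and those of $\{0,1,2,3,4\}$ add up to $2,4,6,8,10,10$.
The first sequence plus four times the second is $\delta$, so
\eqref{eq:exotic} is integral. Every Egyptian vector satisfies
$\sum_{r\geq 4}a_r/r\leq 0$, whereas for \eqref{eq:exotic} this sum is
$1/6$. Hence no positive power of \eqref{eq:exotic} is a product of
Egyptian ratios.

\section{Small heights.} \label{sec3}
This section is not needed for the main theorem. Put
  $$ f(t)=-\sum_{r\mid t}a_r=\sum_d\beta_dc_d(t),\qquad t\in\zz. $$
The function $f$ determines $a$. It is integer valued, has mean 0 and
$f(0)=D$, and depends only on $\gcd(t,M)$. Its support generates $\zz$
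if and only if $a$ is primitive. If $a$ is integral, then $f$ is
positive semidefinite by Theorem~\ref{thm:crit}(d). That is,
$f(s-t)=\langle v_s,v_t\rangle$ for certain $v_t$ spanning a Euclidean
space of dimension
  $$ \rho=\sum_{d\in\mathcal D}\phi(d),\qquad
     \mathcal D=\{d\st\beta_d>0\}. $$
The ratio $H_n/H_{2n}^2$ corresponds to the function $\ve_n$ that equals
$(-1)^{t/n}$ when $n\mid t$ and is 0 otherwise.

\begin{lemma} \label{lemma:one}
A periodic, positive semidefinite function $f\colon\zz\to\zz$ with mean
$0$ and $f(0)=1$ is one of the $\ve_n$.
\end{lemma}

\begin{proof}
Any two of the unit vectors $v_t$ are orthogonal or equal up to sign.
Hence $f$ is supported on a subgroup $n\zz$, where it is a character
with values $\pm 1$. The character is nontrivial since the mean is 0.
\end{proof}

Lemma~\ref{lemma:one} recovers Dehaye's theorem on height 1. For height
2 we use root lattices, as Terwilliger and Deza \cite{td} did for
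connected hypermetric spaces.

\begin{theorem} \label{thm:two}
The integral hook ratios of height $2$ are
  $$ \frac{H_mH_n}{H_{2m}^2H_{2n}^2},\qquad \frac{H_n}{H_{3n}^3},\qquad
     \frac{H_n}{H_{2n}H_{3n}H_{6n}}\qquad (m,n\geq 1). $$
\end{theorem}

\begin{proof}
These are products of Egyptian ratios, so they are integral. Conversely,
let $a$ be integral of height 2. We may assume that $a$ is primitive and
that $f$ does not \emph{split}, i.e., is not of the form $\ve_m+\ve_n$.

We first show that $\rho\leq 8$. The $v_t$ generate a root lattice of
rank $\rho$, which is irreducible by primitivity. If $\rho\geq 9$, then
it is $A_\rho$ or $D_\rho$, and the automorphism $v_t\mapsto v_{t+1}$ is
induced by a signed permutation $\sigma$ of the usual coordinates
\cite[Ch.~4]{cs}. Write $v_0=e+e'$ with $e,e'$ orthogonal signed
coordinate vectors. If they belong to different cycles of $\sigma$, then
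$f(t)=\langle e,\sigma^te\rangle+\langle e',\sigma^te'\rangle$. Both
summands are positive semidefinite, so both have mean 0, and $f$ splits
by Lemma~\ref{lemma:one}. Otherwise $e'=\pm\sigma^je$, in a cycle of
length $m\geq\rho$. Then $f(t)=0$ unless $t\equiv 0,\pm j\pmod m$.
Primitivity gives $\gcd(j,m)=1$, and so $f(j)=\pm 1$. Since $f(uj)=f(j)$
for all $u$ prime to $mM$, we get $\phi(m)\leq 2$, contrary to
$m\geq 9$.

We next show that every $d\in\mathcal D$ divides 12. If $\phi(d)=8$,
then $f=c_d/4$. For $d=15,30$ this gives $f(1)=\pm 1/4$, and for
$d=16,20,24$ it contradicts primitivity. The values left to exclude are
$5,8,10$, where $\phi=4$, and $7,9,14,18$, where $\phi=6$. If two of
them occur, then $\mathcal D\subset\{5,8,10\}$. In that case
$\beta_5+\beta_{10}=-f(2)$ is a positive integer, so $f(0)\geq 4$.

Suppose then that $f=\beta c_d+f^\circ$, where $\beta>0$, $d$ is one of
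the seven values, and $f^\circ$ collects the divisors of 12. As
$f^\circ$ has period 12 and mean 0, both
  \begin{equation} \beta\left(c_d(0)-c_d(12)\right)\quad\mbox{and}\quad
  \beta\sum_{t=0}^{11}c_d(t) \label{eq:ints} \end{equation}
are integers.
\begin{itemize}
\item $d=5$ or $7$. The numbers \eqref{eq:ints} are $5\beta,3\beta$ or
$7\beta,2\beta$. Thus $\beta\in\zz$ and $f(0)\geq 4$.
\item $d=8$. Here $4\beta\in\zz$ and $c_8=4\ve_4$. So $f^\circ$ is
integer valued, and $f$ splits by Lemma~\ref{lemma:one}.
\item $d=9$ or $18$. Here $9\beta\in\zz$, and $f^\circ$ is a multiple of
one of $c_2,c_3,c_4,c_6$. Hence $f^\circ(0)$ is an integer multiple of
$f^\circ(4)=f(4)$, and $6\beta=2-f^\circ(0)$ is an integer. Thus
$\beta\geq 1/3$, which forces $f=c_d/3$, contrary to primitivity.
\item $d=2p$ with $p=5$ or $7$. Here $\beta=k/p$ with $k=1$ or $2$, and
$c_d=p\ve_p-\ve_1$. The function $f'=f-k\ve_p=f^\circ-\beta\ve_1$ is
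integer valued. If $k=2$, then $|f'|\leq f^\circ(0)+\beta=4/p<1$, so
$f=2\ve_p$. Let $k=1$. We must have $\beta_2>0$, for otherwise
$\sum_{t=0}^{11}(-1)^tf'(t)=-12/p$. Since $\rho\leq 8$, it follows that
$f'$ has period 4 or 6. The coefficient $\beta_2-1/p$ of $\ve_1$ in $f'$
is the mean of $f'$ on the even integers, hence a multiple of $1/2$ or
$1/3$, hence nonnegative. Lemma~\ref{lemma:one} applies to $f'$, and $f$
splits.
\end{itemize}

Thus $f$ has period 12. Write $A,B,C,E,F$ for $f(1)$, $f(2)$, $f(3)$,
$f(4)$, $f(6)$, and put $S=B+E$. The condition $\beta_1=0$ reads
$2+4A+2S+2C+F=0$, so $F\in\{-2,0,2\}$. After eliminating $C$, the
inequalities $\beta_d\geq 0$ for $d=2,3,6,4,12$ become
  $$ S\geq -1-\frac F2,\qquad -\frac{4+2F+S}{6}\leq A\leq-\frac S2,
     \qquad F-2\leq B-E\leq 1-\frac F2. $$
Also $A=-W_a((1))\leq 0$. If $F=-2$, then $f(t+6)=-f(t)$, so $A=C=0$,
contrary to primitivity. In the other cases the solutions with
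$(A,C)\neq(0,0)$ are as follows.
  $$ \begin{array}{c|c||c|c}
   F=0:\ (A,B,C,E) & f & F=2:\ (A,B,C,E) & f\\ \hline
   (0,0,-1,0) & \ve_3+\ve_6 & (0,0,-2,0) & 2\ve_3\\
   (0,-1,-1,1) & \ve_2+\ve_3 & (-1,1,-2,1) & \ve_1+\ve_3\\
   (-1,1,-1,1) & \ve_1+\ve_6 & (-2,2,-2,2) & 2\ve_1\\
   (-1,0,-1,2) & \ve_1+\ve_2 & (-1,-1,2,-1) & *\\
     & & (-1,0,0,0) & *
  \end{array} $$
The two starred entries give $H_1/H_3^3$ and $H_1/(H_2H_3H_6)$.
\end{proof}

\section{Prescribed cores.} \label{sec4}
Write $x\equiv_e x'$ if $z^e-1$ divides $x-x'$. For partitions,
$x_\lambda\equiv_e x_\mu$ means that $\lambda$ and $\mu$ have the same
$e$-core. In this section we construct partitions that have short hooks
and several prescribed cores. The method is to correct one family of
congruences at a time by adding alternating sums over boxes. It is
modeled on the treatment of integral designs by Graver and Jurkat
\cite{gj} and by Keevash \cite{keevash}.

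Let $\|q\|$ denote the largest absolute value of a coefficient of $q$,
and let $\|x\|_e$ denote this quantity for the reduction of $x$ modulo
$z^e-1$. Floors and fractional parts are taken coefficientwise. All
implied constants below are computable. We begin with a Chinese
remainder theorem.

\begin{lemma} \label{lemma:crt}
Let $x,x'\in\zz[z,z^{-1}]$, and let $M,M_1,\dots,M_k$ be positive
integers. If $x\equiv_{\gcd(M,M_i)}x'$ for all $i$, then some
$x''\in\zz[z,z^{-1}]$ satisfies $x''\equiv_M x'$ and
$x''\equiv_{M_i}x$ for all $i$.
\end{lemma}

\begin{proof}
Let $F=z^M-1$, let $G$ be the least common multiple of the $z^{M_i}-1$,
and let $H=\gcd(F,G)$. Then $H$ divides $x'-x$, so it suffices to show
that $F/H$ and $G/H$ generate the unit ideal of $\zz[z]$. Let $\Phi_d$
and $\Phi_{d'}$ be cyclotomic factors of $F/H$ and $G/H$, respectively.
Then $d$ divides $M$ but no $M_i$, while $d'$ divides some $M_i$ but not
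$M$. Hence $c=\gcd(d,d')$ is a proper divisor of both. The polynomials
$(z^d-1)/(z^c-1)$ and $(z^{d'}-1)/(z^c-1)$ generate the unit ideal by
the Euclidean algorithm. So do their divisors $\Phi_d$ and $\Phi_{d'}$,
and the lemma follows.
\end{proof}

\begin{lemma} \label{lemma:boxes}
Let $y_1,\dots,y_j$ be elements of a finite cyclic group $G$ whose
orders are pairwise coprime and at most $n$. Suppose that the
coefficients of $d\in\zz[G]$ sum to $0$ on every coset of every
$\langle y_l\rangle$. Then
  \begin{equation} d=\sum_u q_u\prod_{l=1}^j\left(1-y_l^{u_l}\right),
  \qquad \sum_u\|q_u\|=O_j\left(\|d\|+\sqrt n\right),
  \label{eq:boxes} \end{equation}
where $u$ runs over finitely many $j$-tuples of positive integers and
$q_u\in\zz[G]$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Otherwise put $I=2j+2$,
$b=\lceil(2n)^{1/I}\rceil$, and
  $$ E_i(y)=\frac 1b\sum_{c=0}^{b-1}y^{cb^i},\qquad
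     E(y)=E_0(y)\cdots E_{I-1}(y)=\frac{1}{b^I}\sum_{t=0}^{b^I-1}y^t. $$
Consider the ideal of $\rr[G]$ defined by the vanishing of the coset
sums. On it, multiplication by $E(y_l)$ has norm at most
$n/b^I\leq 1/2$, because complete periods cancel. Hence
$d=d'\prod_l(1-E(y_l))$ with $\|d'\|\leq 2^j\|d\|$. Now
  $$ 1-E(y)=\sum_{i=0}^{I-1}E_0(y)\cdots E_{i-1}(y)\cdot
     \frac 1b\sum_{c=1}^{b-1}\left(1-y^{cb^i}\right). $$
We obtain the expansion in \eqref{eq:boxes} with \emph{real} $q_u$
satisfying $\sum\|q_u\|\leq(2I)^j\|d\|$. Here $u\in U^j$, where
$U=\{cb^i\st 1\leq c<b,\ 0\leq i<I\}$.

Next we round. Every element of $U$ other than 1 is $c$ times another
element of $U$, for some $2\leq c\leq b$. Take the tuples
$u\neq(1,\dots,1)$ in order of decreasing sum. For each one choose $l$
with $u_l=cv$, $v\in U$, $2\leq c\leq b$, and let $u'$ be $u$ with $u_l$
changed to $v$. Replace $q_u$ with its floor, and add to $q_{u'}$ the
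discarded fractional part times $1+y_l^v+\cdots+y_l^{(c-1)v}$. This
preserves the expansion and increases $\sum\|q_u\|$ by at most $b+1$.
The total increase is at most $(b+1)(Ib)^j=O_j(\sqrt n)$.

It remains to round $q=q_{(1,\dots,1)}$. Put $\Delta=\prod_l(1-y_l)$.
The element $\Delta q$ has integer coefficients and vanishing coset
sums. Since the orders are coprime, each coset of
$\langle y_1,\dots,y_j\rangle$ is a $j$-dimensional grid. Taking partial
sums along each axis in turn, we find $q'\in\zz[G]$ with
$\Delta q'=\Delta q$. By expanding in characters we see that
$q-q'=f_1+\cdots+f_j$, where $f_l\in\rr[G]$ and $y_lf_l=f_l$. Replace
$q$ with $q'+\sum\lfloor f_l\rfloor$. This leaves $\Delta q$ unchanged
and increases $\|q\|$ by at most $j$.
\end{proof}

\begin{theorem} \label{thm:extend}
Given $s\geq 0$, $K\geq 1$, and a rational $\eta>0$, one can compute $T$
with the following property. Let $m_1,\dots,m_s\geq T$ be pairwise
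coprime divisors of $M$, and put $e_k=M/m_k$. Let $x\in\zz[z,z^{-1}]$
satisfy $x(1)=0$ and $\|x\|_{e_k}\leq K$ for all $k$. Then there is a
partition $\kappa$ such that $x_\kappa\equiv_{e_k}x$ for all $k$, and
all exponents of $x_\kappa$ lie in $[-\eta M,\eta M]$.
\end{theorem}

\begin{proof}
If $s=0$, take $\kappa=\emptyset$. Otherwise assume that
$m_1<\cdots<m_s$. Implied constants depend only on $s,K,\eta$, and $T$
is large. Put $\ell=\lfloor\eta M/3^s\rfloor$, so that $M=O(\ell)$ and
$e_k\leq\ell/(8s)$. For $0\leq i<3^s$ let $J_i$ be the set of integers
in $[i\ell,(i+1)\ell)$. We start from
  $$ X_0=\sum_{i\ \mathrm{odd}}\ \sum_{t\in J_i}
     \left(z^t-z^{-1-t}\right), $$
which satisfies $\|X_0\|_e\leq 3^s$ for every $e$. We construct
$X_1,\dots,X_s$ with two properties:
\begin{enumerate}
\item[(i)] $X_k\equiv_{e_l}x$ for $l\leq k$.
\item[(ii)] $X_k$ is obtained from $X_0$ by changing some coefficients
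from 0 to 1 or from 1 to 0. The changes occur in a set
$Z_k\subset\bigcup J_i$ of size $O(M/\sqrt T)$ that is a disjoint union
of intervals, each of length at least $e_k$.
\end{enumerate}
Then $X_s(1)=x(1)=0$, so $X_s=x_\kappa$ for a partition $\kappa$ of the
required kind.

Suppose that $X_{k-1}$ has been found, with $Z_0=\emptyset$. Write
$e=e_k$ and $n=m_k$, and let $d$ be the reduction of $x-X_{k-1}$ modulo
$z^e-1$. Since $\sqrt n\leq n/\sqrt T$, we have
  $$ \|d\|\leq K+3^s+2|Z_{k-1}|/e=O(n/\sqrt T). $$
For $l<k$ the element $y_l=z^{e_l}$ has order $m_l$ modulo $z^e-1$, and
by (i) the sums of $d$ on the cosets of $\langle y_l\rangle$ vanish.
Lemma~\ref{lemma:boxes} gives an expansion \eqref{eq:boxes} with
$j=k-1$ and $\sum\|q_u\|=O(n/\sqrt T)$.

At the cost of a constant factor we may assume that every exponent
satisfies
  \begin{equation} 3^l\ell\leq e_lu_l\leq 3^l\ell+\frac{\ell}{4s}.
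  \label{eq:steps} \end{equation}
Indeed, put $v=\lceil 3^l\ell/e_l\rceil$ and
$w_0=\lfloor\ell/(8se_l)\rfloor$. Then $m_l=O(w_0)$, so each
$1-y_l^{u_l}$ is a sum of $O(1)$ monomial multiples of elements
  $$ 1-y_l^w=\left(1-y_l^{v+w}\right)-y_l^w\left(1-y_l^v\right),
     \qquad 1\leq w\leq w_0, $$
and the exponents $v$ and $v+w$ satisfy \eqref{eq:steps}. Now split each
$q_u$ into at most $2\|q_u\|$ terms $\pm p(z)$, where $p$ has degree
less than $e$ and coefficients in $\{0,1\}$. Modulo $z^e-1$, we have
written $d$ as a sum of $O(n/\sqrt T)$ polynomials
  \begin{equation} \pm z^t p(z)\prod_{l<k}\left(1-z^{e_lu_l}\right),
  \label{eq:piece} \end{equation}
and in each of them $t$ may be any multiple of $e$.

We take $t\in[0,\ell/2)$ when the sign is $+$, and $t\in[\ell,3\ell/2)$
when it is $-$. Expand the product in \eqref{eq:piece}. By
\eqref{eq:steps}, the term indexed by $S\subset\{1,\dots,k-1\}$ is
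supported on an interval of length $e$ inside $J_i$, where
$i=\sum_{l\in S}3^l$ in the first case and $i=1+\sum_{l\in S}3^l$ in the
second. Different $S$ give different $i$, and the sign of the term is
$(-1)^i$. Thus we add 1's only where $X_0$ has coefficient 0, and we
subtract 1's only where it has coefficient 1.

Choose the numbers $t$ one after another, so that the new intervals miss
$Z_{k-1}$ and all intervals already chosen. The intervals to be avoided
have length at least $e$ each and $O(M/\sqrt T)$ in all. They rule out
$O(n/\sqrt T)$ values of $t$. At least $\ell/(2e)-1$ values are
available, and this exceeds a fixed positive multiple of $n$. So the
choice is possible for large $T$.

Let $X_k$ be $X_{k-1}$ plus the sum of the polynomials
\eqref{eq:piece}. Then (ii) holds, and $X_k\equiv_e x$. The earlier
congruences persist because \eqref{eq:piece} is divisible by
$z^{e_l}-1$ for $l<k$.
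\end{proof}

\section{Arbitrary height.} \label{sec5}
We first bound the number of factors in an integral ratio. Small and
large primes are treated separately, as in the work on factorial ratios
\cite{bb}\cite{so1}. The gain over that work comes from the positivity
of $\beta$, which lets us use an $\ell^1$ norm in place of a mean
square.

\begin{theorem} \label{thm:length}
An integral vector of height $D\geq 1$ and length $L$ satisfies
  $$ L\leq 2D\prod_{p\leq 4L}\frac{p+1}{p-1}, $$
where $p$ runs over primes. Hence $L=O(D\log^2 2D)$.
\end{theorem}

\begin{proof}
Let $U_r$ be the uniform probability distribution on the $r$th roots of
unity. Then $\beta=-\sum a_rU_r$, and $\|\beta\|_1=D$ since
$\beta\geq 0$. Factor each $r$ as $\sigma\tau$, where the prime factors
of $\sigma$ are at most $4L$ and those of $\tau$ are larger. The group
of roots of unity factors accordingly, and
  $$ \beta=\sum_\tau\nu_\tau\otimes U_\tau,\qquad
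     \nu_\tau=-\sum_\sigma a_{\sigma\tau}U_\sigma. $$
At most $L$ values of $\tau$ occur. Let $U'_\tau$ be the restriction of
$U_\tau$ to those roots that are not $\tau'$th roots of unity for any
smaller value $\tau'$ that occurs. The $U'_\tau$ have disjoint supports.
Since $\tau/\gcd(\tau,\tau')>4L$, we have
$\|U_\tau-U'_\tau\|_1\leq 1/4$. Therefore
$D\geq(\frac 34-\frac 14)\sum_\tau\|\nu_\tau\|_1$.

Let $\nu_{\tau,d}$ be the value of $\nu_\tau$ at a root of order $d$. By
M\"obius inversion, $|a_{\sigma\tau}|\leq\sigma\sum_e|\nu_{\tau,\sigma e}|$,
with $e$ running over squarefree numbers. Thus
  $$ \sum_\sigma|a_{\sigma\tau}|\leq\sum_d|\nu_{\tau,d}|\,d
     \prod_{p\mid d}\left(1+\frac 1p\right)
     \leq\|\nu_\tau\|_1\prod_{p\leq 4L}\frac{p+1}{p-1}. $$
Sum on $\tau$. The product is $O(\log^2 4L)$ by Mertens' theorem.
\end{proof}

We can now prove the classification theorem announced in
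Section~\ref{sec1}.

\begin{theorem} \label{thm:main}
For every $D\geq 1$ there are only finitely many primitive irreducible
integral vectors of height $D$, and there is an algorithm that lists
them. A vector is integral if and only if it is a sum of dilations of
primitive irreducible integral vectors.
\end{theorem}

\begin{proof}
The last assertion follows by induction on the height, since height is
additive and is positive on nonzero integral vectors. For the first, let
$a$ be integral of height $D$. We will write $a$ as a sum of dilations
of integral vectors whose supports are bounded in terms of $D$.

Let $L_0=L_0(D)$ be a computable bound for the length, given by
Theorem~\ref{thm:length}. Let $r_1,\dots,r_N$ be the support of $a$, so
$N\leq L_0$. Assign to each prime $p$ a permutation $\pi$ of
$\{1,\dots,N\}$ such that the exponent of $p$ in $r_{\pi(i)}$ weakly
increases with $i$. Let $n_{\pi,i}$ be the largest divisor of
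$r_{\pi(i)}$ made of primes assigned to $\pi$. We obtain $N!$ chains
  $$ n_{\pi,1}\mid n_{\pi,2}\mid\cdots\mid n_{\pi,N}. $$
Terms of different chains are coprime, and each $r_i$ is the product of
one term from each chain. There are fewer than $Y=L_0\cdot L_0!$
consecutive quotients $n_{\pi,i+1}/n_{\pi,i}$.

For $b\geq 1$ put $B=b^Y$. There are finitely many vectors $a'$ with
support in $[1,B]$ and length at most $L_0$. By Theorem~\ref{thm:crit}
we can decide which of them are integral. So we can compute $K_0$ such
that each nonintegral one has $W_{a'}(\mu)<0$ for some $\mu$ with
$|\mu|\leq K_0$. Choose $T(b)>L_0B$ so large that
Theorem~\ref{thm:extend} holds with $K=4K_0+1$, $\eta=1/(5B)$, and every
$s\leq L_0!$. Define $b_0=1$ and $b_{i+1}=T(b_i)$. One of the open
intervals $(b_i,b_{i+1})$, $0\leq i<Y$, contains none of the consecutive
quotients. Fix this $b=b_i$, together with the corresponding $B$, $K_0$,
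and $T$. They are bounded by a computable function of $D$.

Cut each chain into runs at the quotients that are at least $T$. A
\emph{cell} $c$ is a choice of one run from each chain. Order the cells
componentwise. Let $g_c$ be the product of the first terms of the chosen
runs, and $M_c$ the product of their last terms. The following facts are
immediate.
\begin{itemize}
\item $g_c\mid M_c$ and $M_c\leq Bg_c$. Also
$\gcd(M_c,M_{c'})=M_{c\wedge c'}$.
\item If $c$ covers exactly the cells $c_1,\dots,c_s$, then
$s\leq L_0!$, and the integers $M_c/M_{c_k}$ are pairwise coprime and at
least $T$.
\item Each $r$ in the support determines a cell $c(r)$, formed by the
runs that contain its factors. We have $r\mid M_{c(r)}$, and $g_c\mid r$
if and only if $c\leq c(r)$.
\end{itemize}
Let $a^c$ be the restriction of $a$ to those $r$ with $c(r)=c$. Then
$a=\sum_c a^c$, and $a^c$ is the dilation by $g_c$ of a sequence
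supported in $[1,B]$.

\emph{Each $a^c$ is balanced.} Put $A_c=\sum_r a^c_r/r$, an integer
multiple of $1/M_c$. If $c(r)>c$, then $r\geq M_{c(r)}/B\geq TM_c/B$.
Since $\beta_{g_c}\geq 0$, it follows that
  $$ A_c\leq\sum_{c(r)>c}\frac{|a_r|}{r}\leq\frac{L_0B}{TM_c}
     <\frac{1}{M_c}. $$
Hence every $A_c\leq 0$. As $\sum A_c=0$, they all vanish.

\emph{Each $a^c$ is integral.} Suppose that this fails for $c=c^*$. Put
$g=g_{c^*}$, and write $a^{c^*}$ as the dilation by $g$ of a vector
$a'$. Choose $\mu$ with $W_{a'}(\mu)<0$ and $|\mu|\leq K_0$. We go
through the cells in the order of a linear extension, and construct
partitions $\lambda(c)$ such that
  $$ \|x_{\lambda(c)}\|_{M_c}\leq 2K_0+1,\qquad
     W_{a^c}(\lambda(c))=\begin{cases} 0, & c\neq c^*,\\
       W_{a'}(\mu), & c=c^*.\end{cases} $$
At the same time we maintain a Laurent polynomial $x$, initially 0, with
$x(1)=0$ and $x\equiv_{M_c}x_{\lambda(c)}$ for every cell $c$ already
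treated. Let $c$ be the next cell, covering $c_1,\dots,c_s$.

If $c\neq c^*$, apply Theorem~\ref{thm:extend} to $x$, with $M=M_c$ and
$e_k=M_{c_k}$, and put $\lambda(c)=\kappa$. The exponents of $x_\kappa$
lie in $[-g_c/5,g_c/5]$. Hence $\|x_\kappa\|_{M_c}\leq 1$, and all hook
lengths of $\kappa$ are less than $g_c$. Thus $W_{a^c}(\kappa)=0$.

If $c=c^*$, let $X=z^{\lfloor g/2\rfloor}x_\mu(z^g)$, which has at most
$2K_0$ terms. Apply Theorem~\ref{thm:extend} in the same way to $x-X$.
The exponents of $x_\kappa$ lie in $[-g/5,g/5]$. They are therefore
distinct modulo $g$, and none is congruent to $\lfloor g/2\rfloor$. (If
$g=1$, then $x_\kappa=0$.) So $x_\kappa+X=x_{\lambda(c)}$ for a
partition $\lambda(c)$, and the bound on the norm holds. On the
$g$-abacus of $\lambda(c)$, runner $\lfloor g/2\rfloor$ displays $\mu$.
Any other runner differs from that of the empty partition at most by
filling its first gap or removing its last bead, so it displays
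$\emptyset$. By \eqref{eq:quot} we get
$W_{a^c}(\lambda(c))=W_{a'}(\mu)$.

In both cases $x_{\lambda(c)}\equiv_{M_{c_k}}x$ for all $k$. If $c'$ is
any earlier cell, then $c\wedge c'<c$, so $\gcd(M_c,M_{c'})$ divides
some $M_{c_k}$. Lemma~\ref{lemma:crt} therefore allows us to update $x$.
When all cells have been treated, equation~\eqref{eq:wq} gives
  $$ Q_a(x)=\sum_c Q_{a^c}(x)=\sum_c 2W_{a^c}(\lambda(c))
     =2W_{a'}(\mu)<0. $$
This contradicts Theorem~\ref{thm:crit}.

If now $a$ is primitive and irreducible, then $a=a^c$ for a single cell,
and $g_c=1$. Thus $a$ has support in $[1,B]$ and length at most $L_0$,
which leaves a finite and computable set of candidates. Integrality is
decided by Theorem~\ref{thm:crit}. As for irreducibility, suppose that
$a=a'+a''$ with both summands integral. The numbers $\beta'_d$ belonging
to $a'$ satisfy $0\leq\beta'_d\leq\beta_d$, so by M\"obius inversion
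$a'$ is supported on the divisors of $M$. Its length is bounded by
Theorem~\ref{thm:length}. Hence only finitely many $a'$ need to be
tried.
\end{proof}

\textsc{Note.} The indices in these lists grow at least doubly
exponentially. Let $s_1=2$ and $s_{i+1}=s_1\cdots s_i+1$ be Sylvester's
sequence. For $D\geq 2$ put $M=s_1\cdots s_D$. Then
$H_1/(H_{s_1}\cdots H_{s_D}H_M)$ is Egyptian of height $D$. Write its
vector as a sum of irreducible ones. Each summand $a'$ is supported on
divisors of $M$, and if $d$ is maximal under divisibility in its
support, then $\beta'_d=-a'_d/d\geq 1/d$. But $\beta_d=1/M$ for every
divisor $d$ of $M$ that divides no $s_i$. So exactly one summand
involves $H_M$, and all other indices in all summands are at most $s_D$.
After dividing the indices of that summand by their greatest common
divisor, we get an index at least $M/s_D=s_D-1$.

\section{Further questions.} \label{sec6}
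\begin{enumerate}
\item Are the indices in a primitive irreducible ratio of height $D$ at
most doubly exponential in $D$? The bound furnished by our proof is much
larger.
\item What is the least height of an integral ratio that is not a
product of Egyptian ratios? By Theorem~\ref{thm:two} and
\eqref{eq:exotic} it lies between 3 and 14.
\item Can the logarithms be removed from Theorem~\ref{thm:length}?
Products of the ratios $H_n/H_{2n}^2$ with $n$ odd have $L=3D$.
\item Does the integer \eqref{eq:exotic} count some natural set of
objects attached to $\lambda$?
\end{enumerate}

\end{document}
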